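\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\g}{\mathsf g}
\newcommand{\Cb}{\mathscr C^\infty_b}
\newcommand{\Cc}{\mathscr C^\infty_c}
\newcommand{\eps}{\varepsilon}
\newcommand{\est}[1]{\langle #1\rangle}
\renewcommand{\d}{\partial}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Op}{Op}
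\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\numberwithin{equation}{section}

\begin{document}

\title[Real-time multi-products]{Multi-product representation of the
Schr\"odinger propagator of a variable metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the real-time Feynman integral of a Riemannian metric, defined by
time slicing with frozen coefficients. For an asymptotically flat metric on
$\R^n$ without trapped geodesics, every slicing rule converges, and the
time-sliced kernels tend to the Schr\"odinger kernel locally uniformly, with
all derivatives, at first order in the mesh. Conversely, the midpoint rule
converges in every coordinate system only if no geodesic is trapped. On the
circle and on the two-torus it diverges for every nonconstant metric. On any
compact manifold, convergence is restored by a suitable partition of unity.
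\end{abstract}

\maketitle

\section{Introduction and notation}

We first fix our conventions for pseudodifferential operators. Let $\Cb$ be
the space of smooth functions that are bounded with all their derivatives,
and let $\est{\xi}=(1+|\xi|^2)^{1/2}$. The class $S^m$ consists of the
functions on $\R^n\times\R^n$ such that
$|\d_x^\alpha\d_\xi^\gamma b|\le C_{\alpha\gamma}\est{\xi}^{m-|\gamma|}$.
For $0\le\tau\le1$ we put
\[
\Op_\tau(b)u(x)=(2\pi)^{-n}\iint e^{i(x-y)\cdot\xi}\,
b(\tau x+(1-\tau)y,\xi)\,u(y)\,dy\,d\xi .
\]
Thus $\Op=\Op_1$ is the standard quantization and $b^w=\Op_{1/2}(b)$ is the
Weyl quantization.

Let $g$ be a Riemannian metric on $\R^n$ with $g_{jk},g^{jk}\in\Cb$, and let
$\g=\det(g_{jk})$. With $\beta,V\in\Cb$ we set
\[
p(x,\xi)=\tfrac12\,g^{jk}(x)\xi_j\xi_k,\qquad q=p+\beta(x)\cdot\xi+V(x).
\]
The vector field $\beta$ is real unless otherwise stated. We are concerned
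with the solution operator $U(t)$ of
\begin{equation}\label{eq:cauchy}
i\d_tu=q^wu,\qquad u|_{t=0}=u_0 .
\end{equation}

For the parabolic equation $\d_tu+q^wu=0$, Isozaki and Le Rousseau \cite{ILR}
showed that the solution operator is the limit of products of the explicit
operators $(e^{-hq})^w$. Their key estimate is $\|(e^{-hq})^w\|\le1+Ch$. The
corresponding formula in real time,
\begin{equation}\label{eq:berezin}
U(t)=\lim_{N\to\infty}\big((e^{-itq/N})^w\big)^N,
\end{equation}
is the one on which Berezin based the phase space path integral \cite{Ber}.
The kernel of $(e^{-ihq})^w$ is
\begin{equation}\label{eq:kernel}
(2\pi ih)^{-n/2}\,\g(m)^{1/2}
\exp\Big(\frac{i}{2h}\,g_m\big(v-h\beta(m),v-h\beta(m)\big)-ihV(m)\Big),
\end{equation}
where $v=x-y$ and $m=(x+y)/2$. So \eqref{eq:berezin} is also the
\emph{midpoint rule}, a standard definition of Feynman's integral \cite{Fey}
in curved space; see \cite{Miz,GJ}. Our purpose is to decide when it
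converges.

One precaution is needed. Far from the diagonal the phase in
\eqref{eq:kernel} has caustics, which can make the norm of a single factor
blow up as $h\to0$ (Remark~\ref{rem:caustic}). As in \cite{Miy,Fuk}, we
multiply the kernel by a cutoff $\chi(x-y)$ which is equal to $1$ near the
origin, has small support, and does not depend on $h$. Let $P_h$ be the
resulting operator. For a subdivision $\Pf=\{0=t_0<\dots<t_N=T\}$ with mesh
$\Delta_\Pf\le1$ we form the multi-product
\begin{equation}\label{eq:W}
\W_{\Pf,t}=P_{t-t_k}P_{t_k-t_{k-1}}\cdots P_{t_1-t_0},
\qquad t_k<t\le t_{k+1}.
\end{equation}
Its kernel $\K_\Pf(t,x,y)$ is an absolutely convergent integral over
polygonal paths.

The bound $1+Ch$ is now false in general. At frequencies of size $1/h$ one
step can multiply the norm by a fixed factor larger than $1$. Whether these
factors accumulate depends on the geodesic flow. We say that $g$ is
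\emph{nontrapping} if no nonconstant geodesic stays in a compact set for all
positive times. We prove the following.

\smallskip
(I) Let the coefficients be long-range perturbations of constant ones and let
$g$ be nontrapping. Then $\W_{\Pf,t}$ converges strongly to $U(t)$ in every
Sobolev space (Theorem~\ref{thm:conv}). Moreover Feynman's formula holds
pointwise: if $\K$ is the kernel of $U(t)$, then
\[
|\d_x^\alpha\d_y^\gamma(\K_\Pf-\K)(t,x,y)|\le C\Delta_\Pf
\]
locally uniformly in $t>0$, $x$ and $y$ (Theorem~\ref{thm:kernel}). The same
is true for the endpoint, broken line and broken geodesic rules, and for any
other rule that is correct to leading order.

(II) The nontrapping condition is necessary. If one geodesic is trapped, the
midpoint rule diverges after a compactly supported change of variables,
arbitrarily small in $\mathscr C^2$. Thus \emph{the midpoint rule converges
in every coordinate system if and only if the metric is nontrapping}
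(Theorem~\ref{thm:iff}).

(III) On the circle and on the two-torus the midpoint rule converges only for
constant metrics. For any metric on any torus there are coordinates in which
it diverges with equal time steps, for generic smooth data and in every
Sobolev norm (Theorem~\ref{thm:torus}). On the other hand, the Ansatz
constructed in \cite{ILR} from a partition of unity converges in real time on
every compact manifold, if the partition is suitably refined
(Theorem~\ref{thm:manifold}).
\smallskip

Time slicing for Schr\"odinger equations has mostly been studied for a flat
kinetic energy, or for Hamiltonians with bounded second derivatives. We refer
to Fujiwara \cite{Fuj}, Kitada and Kumano-go \cite{KK}, N.~Kumano-go
\cite{Kum95}, Ichinose \cite{Ich}, and Nicola and Trapasso \cite{NT}. A
variable metric is outside these classes, since $\d_x^2p$ grows like
$|\xi|^2$. Smolyanov, Tokarev and Truman \cite{STT} proved \eqref{eq:berezin}
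for Hamiltonians built from Fourier transforms of measures. Butko, Grothaus
and Smolyanov \cite{BGS} treated variable second-order coefficients for all
$\tau$ in imaginary time, and left the Schr\"odinger group for later work.

The closest results in real time are those of Miyanishi \cite{Miy} and
Fukushima \cite{Fuk} on compact manifolds. They use the exact classical
action and the Morette--Van Vleck determinant \cite{Mor,DeW}. This requires
solving the geodesic equation, and it restores the bound $1+Ch$. The
convergence they obtain is that of operators. To our knowledge, neither the
convergence of a rule with frozen coefficients, nor the convergence of the
kernels, nor the role of trapping was known for a general variable metric.

We keep the scheme ``stability and consistency'' of \cite{LR,ILR}. The bound
$1+Ch$ is replaced by an Egorov formula with remainder $O(h)$, in which the
geodesic flow is replaced by a discrete flow and the defect of unitarity
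appears as a weight. For (I) we adapt to this discrete flow the escape
functions of Doi \cite{Doi} and the positive commutator proofs of microlocal
smoothing by Craig, Kappeler and Strauss \cite{CKS} and Nakamura \cite{Nak}.
The difficulty in (II) is that the discrete flow may fall off the trapped
set. We use the lengths of the steps as controls to bring it back exactly. For
this reason (II) requires nonuniform subdivisions, and we make no claim there
about equal steps. All our coefficients are smooth and independent of time.

We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_{(H^s,H^r)}$ for
operator norms. The Hamilton field of $p$ is $X_p=(\d_\xi p,-\d_xp)$ and its
flow is $\Phi_t$. A statement such as $b_h\in hS^m$ means that $b_h/h$ is
bounded in $S^m$ for $0<h\le1$. We fix $0<\sigma\le1$, and call a function of
the position $y$ and of other variables \emph{short range} if its product by
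$\est{y}^{1+\sigma}$ is in $\Cb$. We also set
\[
\Sigma^m=\{b\in S^m;\ \est{x}\nabla_xb\in S^m\}.
\]
We use the calculus of \cite[Section 18.1]{Hor}, and in particular the sharp
G{\aa}rding inequality: if $0\le b\in S^{2s+1}$, then
$\Re(\Op(b)u,u)\ge-C\|u\|_{H^s}^2$, with $C$ bounded by a seminorm of $b$.

Section~\ref{sec:step} is devoted to a single step. The results (I), (II) and
(III) are proved in Sections~\ref{sec:conv}, \ref{sec:trap} and
\ref{sec:compact} respectively. The oscillatory integral computations are
collected in Appendix~\ref{app}.

\section{A sharp formula for one step}\label{sec:step}

A \emph{slicing rule} is a pair $(L,a)$ as follows.

\begin{assumption}\label{ass:rule}
The real function $L(y,v)$ and the complex function $a(y,v,h)$ are in $\Cb$
for $y\in\R^n$, $v$ in a ball centered at $0$, and $0\le h\le1$. They satisfy
\[
L(y,v)=\tfrac12g_y(v,v)+O(|v|^3),\qquad a(y,0,0)=\g(y)^{1/2}.
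\]
\end{assumption}

A \emph{cutoff of width $\delta$} is a function $\chi\in\Cc(\{|v|<\delta\})$
with $0\le\chi\le1$ and $\chi=1$ near $0$. We set
\begin{equation}\label{eq:P}
P_hu(x)=(2\pi ih)^{-n/2}\int e^{iL(y,x-y)/h}\,a(y,x-y,h)\,\chi(x-y)\,u(y)\,dy
\end{equation}
and define $\W_{\Pf,t}$ by \eqref{eq:W}. The rule is \emph{convergent} if,
for all $T$ and all $u\in L^2$, $\W_{\Pf,t}u$ has a limit in $L^2$ as
$\Delta_\Pf\to0$, uniformly in $t$. It is \emph{divergent} if for every $T>0$
there are subdivisions $\Pf_k$ with $\Delta_{\Pf_k}\to0$, and $u\in L^2$, such
that $\sup_{k,t}\|\W_{\Pf_k,t}u\|=\infty$.

In Section~\ref{sec:conv} we shall also require flatness at infinity.

\begin{assumption}\label{ass:flat}
The functions $\nabla g$, $\nabla_ya$, $L-\frac12g_y(v,v)$ and
$|a(y,v,0)|^2-\g(y)$ are short range.
\end{assumption}

Formula \eqref{eq:kernel} with $m=y+\tau v$ defines the \emph{$\tau$-rule},
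which corresponds to $\Op_\tau(e^{-ihq})$. It makes sense for complex
$\beta$, and it satisfies Assumption~\ref{ass:flat} if $\nabla g$,
$\nabla\beta$, $\nabla V$ and $\Im\beta$ are short range. Other examples are
the actions $L=\frac12\int_0^1g_{y+sv}(v,v)\,ds$ and
$L=\frac12d_g(y,y+v)^2$, with the same amplitudes.

We attach to a rule a map $\kappa$ and a weight $J$. For small $\eta$ let
\[
\psi(y,\eta)=\eta\cdot v-L(y,v),\quad\text{where }\eta=L_v(y,v).
\]
Then $\psi=p+O(|\eta|^3)$. We multiply $\psi$ by $\zeta(\eta/\rho_0)$, where
$\zeta\in\Cc$ is $1$ on the unit ball. If $\rho_0$ is small, we obtain a
function on $\R^{2n}$, still denoted by $\psi$, with
$\|\psi_{y\eta}\|\le1/2$. Hence
\[
\kappa:(y,\eta+\psi_y)\longmapsto(y+\psi_\eta,\eta)
\]
is a diffeomorphism of $\R^{2n}$. For small $v$ we have
$\kappa(y,L_v-L_y)=(y+v,L_v)$, and we put
\begin{equation}\label{eq:J}
J(y,L_v-L_y)=\frac{|\chi(v)\,a(y,v,0)|^2}{\det(L_{vv}-L_{yv})}.
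\end{equation}
We extend $J$ by zero. Note that $J(y,0)=1$. With $d_h(x,\xi)=(x,h\xi)$ we
define, for $h>0$,
\[
\kappa_h=d_h^{-1}\circ\kappa\circ d_h,\qquad J_h=J\circ d_h .
\]

The inequality $h\est{\xi}\le\est{h\xi}$ has the following consequence. Let
$f(x,\eta)\in\Cb$ vanish to order $k$ at $\eta=0$, and let $\nabla_\eta f$
decrease rapidly in $\eta$ with all its derivatives. Then
\begin{equation}\label{eq:scale}
f(x,h\xi)\in h^lS^l,\qquad l=0,\dots,k.
\end{equation}
If $(x',\xi')=\kappa_h(x,\xi)$, it follows that $x'-x\in S^0\cap hS^1$ and
$\xi'-\xi\in S^1\cap hS^2$. Also $|\xi'-\xi|\le|\xi'|/2$. By the mean value
formula,
\begin{equation}\label{eq:diff}
J_h\in S^0,\quad J_h-1\in hS^1,\quad b\circ\kappa_h\in S^m,\quad
b\circ\kappa_h-b\in hS^{m+1}\qquad(b\in S^m).
\end{equation}
Under Assumption~\ref{ass:flat} the $x$-gradients of $J$ and of $\kappa-\id$
are short range, so \eqref{eq:diff} also holds with $\Sigma$ in place of $S$.

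\begin{theorem}\label{thm:step}
There exist $\delta_1,C_0>0$, depending only on $L$, such that for every
cutoff of width $\delta\le\delta_1$, every $k\in\N$ and every $b\in S^m$,
\[
P_h^*\Op(b)P_h=\Op\big((J_h+he_h)\,b\circ\kappa_h+hr_h+hr_h'\big).
\]
The following properties hold uniformly in $h$.
\begin{enumerate}
\item[(i)] The symbol $e_h\in S^0$ is real and independent of $b$. The maps
$b\mapsto r_h$ and $b\mapsto r_h'$ are linear, independent of $m$, and
continuous from $S^m$ to $S^m$ and to $S^{m-k}$ respectively.
\item[(ii)] $J_h$, $e_h$ and $r_h$ vanish for $h|\xi|\ge C_0\delta$, and
$\supp r_h\subset\kappa_h^{-1}(\supp b)$.
\item[(iii)] Under Assumption~\ref{ass:flat}, $e_h\in\Sigma^0$, and
$b\mapsto\est{x}r_h$ is continuous from $\Sigma^m$ to $S^m$.
\end{enumerate}
\end{theorem}

From now on $\delta\le\delta_1$. The next statement contains the consistency
estimate.

\begin{proposition}\label{prop:taylor}
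There are differential operators $Q_l$, of order at most $2l$ and with
coefficients in $\Cb$, such that for $s\in\R$ and $k\ge0$,
\[
\|P_h\|_{(H^s,H^{s+k})}\le Ch^{-k},\qquad
\Big\|P_h-\sum_{l<k}h^lQ_l\Big\|_{(H^{s+2k},H^s)}\le Ch^k .
\]
We have $Q_0=\id$ and $Q_1=-iQ$, where $Q$ has principal symbol $p$. For the
$\tau$-rule, $Q=\Op_\tau(q)$.
\end{proposition}

Both results are proved in Appendix~\ref{app}. Except for (iii) and for the
identity $Q=\Op_\tau(q)$, they also hold for any $\chi=\chi(y,v)\in\Cb$ that
vanishes for $|v|\ge\delta$ and satisfies $\chi(y,0)=1$. We now draw from them
one criterion for stability and one for divergence.

\begin{corollary}\label{cor:lyap}
Let $b\in S^{2s}$ be real and satisfy
$J_h\,b\circ\kappa_h\le b+Ch\est{\xi}^{2s}$. Then
\[
\Re(\Op(b)P_hu,P_hu)\le\Re(\Op(b)u,u)+C'h\|u\|_{H^s}^2 .
\]
In particular, $\|P_h\|_{(L^2,L^2)}\le1+Ch$ if $J\le1$.
\end{corollary}

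\begin{proof}
By \eqref{eq:diff}, the nonnegative symbol
$h^{-1}(b-J_h\,b\circ\kappa_h)+C\est{\xi}^{2s}$ is bounded in $S^{2s+1}$.
Apply the sharp G{\aa}rding inequality and Theorem~\ref{thm:step}.
\end{proof}

Given $h_1,\dots,h_N>0$ and a point $\rho=\rho_1\in\R^{2n}$, set
$\rho_{j+1}=\kappa_{h_j}(\rho_j)$. We call
$\pi(\rho)=\prod_{j=1}^NJ_{h_j}(\rho_j)$ the \emph{gain} of this orbit.

\begin{corollary}\label{cor:gain}
If the gains of finite orbits are not bounded, the rule is divergent.
\end{corollary}

\begin{proof}
Fix $h_1,\dots,h_N$ and let $W_\eps=P_{\eps h_N}\cdots P_{\eps h_1}$. We have
$\kappa_{\eps h}=d_\eps^{-1}\kappa_hd_\eps$ and $J_{\eps h}=J_h\circ d_\eps$.
Applying Theorem~\ref{thm:step} $N$ times, we get
$W_\eps^*W_\eps=\Op(\pi(x,\eps\xi))+O(\eps)$ in operator norm. Testing on
$e^{ix\cdot\xi_\eps}u(x)$, with $u\in\Cc$ and $\eps\xi_\eps$ convergent, we
find $\liminf_{\eps\to0}\|W_\eps\|^2\ge\sup\pi$. Hence there are products of
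arbitrarily large norm and arbitrarily small total length. We complete their
steps to fine subdivisions of $[0,T]$ and apply the Banach--Steinhaus theorem.
\end{proof}

\begin{remark}\label{rem:caustic}
The cutoff cannot be omitted. Let $n=1$ and let $g$ be nonconstant. Since $g$
is bounded, $g''>0$ somewhere. The mixed derivative of
$\frac12g(m)(x-y)^2$ is $\frac18g''(m)(x-y)^2-g(m)$, and it therefore vanishes
at some point. On a square of side $ch^{1/3}$ around this point, the action is
a function of $x$ plus a function of $y$, up to $O(c^3h)$. Taking $c$ small we
obtain $\|(e^{-ihq})^w\|_{(L^2,L^2)}\ge c'h^{-1/6}$.
\end{remark}

\section{Multi-product representation for nontrapping metrics}
\label{sec:conv}

In this section $g$ is nontrapping and Assumptions~\ref{ass:rule} and
\ref{ass:flat} hold.

\subsection{Stability}

The following lemma is a discrete version of a construction of Doi \cite{Doi}.

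\begin{lemma}\label{lem:escape}
There are real functions $G_0$ and $G$, smooth and homogeneous of degree $0$
in $\xi\ne0$, such that $G_0/\est{x}$, $\nabla_xG_0$, $G$ and
$\est{x}\nabla_xG$ are in $\Cb$ on $|\xi|=1$, and there are $c_0,\eps_0>0$
such that for $0<h|\xi|\le\eps_0$,
\begin{align}
G_0\circ\kappa_h-G_0&\ge c_0h|\xi|,\label{eq:G0}\\
G\circ\kappa_h-G&\ge c_0h|\xi|\est{x}^{-1-\sigma}.\label{eq:G}
\end{align}
\end{lemma}

\begin{proof}
We work on $\{2p=1\}$. The function $X_p(x\cdot\xi)=1-x\cdot\d_xp$ is in
$\Cb$, and it is at least $1/2$ for $|x|\ge R$ if $R$ is large. So a geodesic
arc in $\{|x|\ge R\}$ with both ends on $\{|x|=R\}$ has bounded length.
Between two visits to $\{|x|\le R\}$ a geodesic thus remains in a fixed ball.
The time between any two visits is then bounded, for otherwise compactness
would produce a trapped geodesic. It follows that, for $T_1$ large,
\[
G_0=\frac1{T_1}\int_0^{T_1}(x\cdot\xi)\circ\Phi_s\,ds
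=x\cdot\xi+\int_0^{T_1}\Big(1-\frac s{T_1}\Big)
\big(X_p(x\cdot\xi)\big)\circ\Phi_s\,ds
\]
satisfies $X_pG_0\ge1/4$. The last integral is in $\Cb$.

Let $z=G_0/\est{x}$. For some $\gamma>0$ we have $X_pz\ge1/(8\est{x})$ where
$|z|\le3\gamma$. Take smooth, odd, nondecreasing functions $f_1,f_2$ such that
$f_1'>0$ on $[0,2\gamma]$, $f_1'=0$ on $[3\gamma,\infty)$, $f_2=0$ on
$[0,\gamma]$ and $f_2=1$ on $[2\gamma,\infty)$. Set
\[
G=f_1(z)+f_2(z)\big(2-\est{G_0}^{-\sigma}\big).
\]
Since $\est{G_0}\simeq\est{x}$ on the support of $f_2(z)$, the required bounds
on $G$ hold. Both terms in
\[
X_pG=\big(f_1'(z)+f_2'(z)(2-\est{G_0}^{-\sigma})\big)X_pz
+\sigma f_2(z)\,G_0\est{G_0}^{-2-\sigma}X_pG_0
\]
are nonnegative. The first is at least $c\est{x}^{-1}$ if $|z|\le2\gamma$, and
the second is at least $c\est{x}^{-1-\sigma}$ otherwise. This proves
\eqref{eq:G0} and \eqref{eq:G} with $\Phi_h$ in place of $\kappa_h$.

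For small $\eta$, the function $\psi-p$ is short range and vanishes to third
order at $\eta=0$. As $\nabla g$ is short range, both $\kappa_h$ and $\Phi_h$
are equal to $\id+hX_p+O(h^2\est{x}^{-1-\sigma})$ on $\{2p=1\}$. Replacing
$\Phi_h$ by $\kappa_h$ therefore changes $G_0$ by $O(h^2)$ and $G$ by
$O(h^2\est{x}^{-1-\sigma})$. These errors are absorbed when $h$ is small, and
we conclude by homogeneity.
\end{proof}

We set $\delta_0=\min(\delta_1,\eps_0/C_0)$. \emph{For the rest of this
section the cutoff has width at most $\delta_0$.} Then \eqref{eq:G0} and
\eqref{eq:G} hold on the supports of $J_h$, $e_h$ and $r_h$, for $\xi\neq0$.

The function $|a(y,v,0)|^2/\det(L_{vv}-L_{yv})-1$ is short range and vanishes
at $v=0$. The function $\psi_y$ is short range and vanishes to second order at
$\eta=0$. With $(x',\xi')=\kappa_h(x,\xi)$, this gives
\begin{equation}\label{eq:small}
\log J_h\le Ch|\xi|\est{x}^{-1-\sigma},\qquad
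\Big|\log\frac{\est{\xi'}}{\est{\xi}}\Big|\le
\Big|\log\frac{|\xi'|}{|\xi|}\Big|\le Ch|\xi|\est{x}^{-1-\sigma}.
\end{equation}

\begin{theorem}\label{thm:stab}
For each $s\in\R$ there is an equivalent Hilbert norm on $H^s$, independent of
$h$, for which $P_h$ has norm at most $1+Ch$. Consequently
$\|\W_{\Pf,t}\|_{(H^s,H^s)}\le Ce^{Ct}$ for every subdivision.
\end{theorem}

\begin{proof}
Modify $G$ for $|\xi|<1$ so that $G\in S^0$, and let
$b=\est{\xi}^{2s}e^{-MG}+M'\est{\xi}^{2s-1}$. If $M$ is large, \eqref{eq:G}
and \eqref{eq:small} show that the first term $b_0$ of $b$ satisfies
$J_h\,b_0\circ\kappa_h\le b_0$ for $|\xi|\ge2$. By \eqref{eq:diff}, the region
$|\xi|\le2$ and the second term contribute $O(h\est{\xi}^{2s})$ to
$J_h\,b\circ\kappa_h-b$. If $M'$ is large, the sharp G{\aa}rding inequality
shows that $\Re(\Op(b)u,u)\simeq\|u\|_{H^s}^2$. Apply
Corollary~\ref{cor:lyap}.
\end{proof}

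\subsection{Convergence}

\begin{theorem}\label{thm:conv}
Let $Q$ be as in Proposition~\ref{prop:taylor}. The Cauchy problem for
$i\d_tu=Qu$, $t\ge0$, is well posed in every $H^s$, and its solution operator
satisfies
\[
\|\W_{\Pf,t}-U(t)\|_{(H^{s+4r},H^s)}\le C\Delta_\Pf^{\,r},
\qquad 0\le r\le1,\quad 0<t\le T .
\]
Moreover $\W_{\Pf,t}\to U(t)$ strongly in $H^s$, uniformly in $t$.
\end{theorem}

\begin{proof}
Let $W_j=P_{h_j}\cdots P_{h_1}$, with $h_1+\dots+h_N=h\le1$. From
$W_N-\id=\sum_j(P_{h_j}-\id)W_{j-1}$, stability and
Proposition~\ref{prop:taylor}, we get $W_j-\id=O(h)$ from $H^{s+2}$ to $H^s$.
Inserting this in the same identity gives
\begin{equation}\label{eq:local}
\|W_N-\id+ihQ\|_{(H^{s+4},H^s)}\le Ch^2 .
\end{equation}
In particular $W_N-P_h=O(h^2)$ in this norm. If $\Pf'$ refines $\Pf$, a
telescoping sum now yields
$\|\W_{\Pf',t}-\W_{\Pf,t}\|_{(H^{s+4},H^s)}\le C\Delta_\Pf$. Two subdivisions
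have a common refinement, so the multi-products have a limit $U(t)$, and the
estimate holds for $r=1$.

By stability $U(t)$ is bounded on $H^s$. It is a semigroup, and it inherits
\eqref{eq:local}. Hence $i\d_tU=QU=UQ$. Uniqueness follows by differentiating
$U(t-t')u(t')$ in $t'$. The remaining assertions follow by interpolation and
by density.
\end{proof}

\subsection{Convergence of the kernels}

We fix $\varphi\in\Cc(\R^n)$ and a frequency $\lambda\ge1$. We shall enclose
the points from which the discrete flow can reach $\supp\varphi$ with
frequency $\lambda$ after a time $s\in[0,T]$. Put $\ell_s=1+\lambda s$ and
\begin{align*}
y_1&=MG+\log(|\xi|/\lambda)-C_1, & y_3&=2+\frac{G_0-C_2}{c_1\ell_s},\\
y_2&=MG-\log(|\xi|/\lambda)-C_1, & y_4&=\frac{\est{x}}{C_3\ell_s}-1 .
\end{align*}
Let $\Omega_s^\nu=\{\max_iy_i\le\nu\}$ for $0\le\nu\le1$. We choose the
constants, independently of $\lambda$, in the following order.

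By \eqref{eq:G} and \eqref{eq:small} we can take $M$ so large that, for
$h|\xi|\le\eps_0$, the map $\kappa_h$ does not decrease $y_1$ or $y_2$, and
\begin{equation}\label{eq:M}
J_h\,e^{-MG\circ\kappa_h}\le e^{-MG}.
\end{equation}
We take $C_1$ such that $y_1,y_2\le0$ when $\lambda/2\le|\xi|\le2\lambda$. On
$\{y_1,y_2\le1\}$ we have $|\xi|\simeq\lambda$. So we can take $c_1$ small and
$C_3$ large such that on this set, for $h|\xi|\le\eps_0$,
\begin{equation}\label{eq:speed}
G_0\circ\kappa_h-G_0\ge2c_1\lambda h,\qquad |x'-x|\le C_3\lambda h .
\end{equation}
Finally we take $C_2$, and increase $C_3$, so that $\Omega_0^0$ contains
$\supp\varphi\times\{\lambda/2\le|\xi|\le2\lambda\}$.

On $\Omega_s^1$ we have $c_1\ell_s\le C_2-G_0\le C\est{x}$. Hence
\begin{equation}\label{eq:size}
|\xi|\simeq\lambda\quad\text{and}\quad\est{x}\simeq\ell_s
\qquad\text{on }\Omega_s^1 .
\end{equation}
If $\rho=(x,\xi)$, $h|\xi|\le\eps_0$ and $\kappa_h(\rho)\in\Omega_s^1$, then
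\begin{equation}\label{eq:mono}
y_i(s+h,\rho)\le\nu_i:=\max\big(0,y_i(s,\kappa_h(\rho))\big),
\qquad i=1,\dots,4 .
\end{equation}
This is clear for $i=1,2$. For $i=3,4$ it follows from \eqref{eq:speed}:
\begin{gather*}
G_0(\rho)-C_2\le(\nu_3-2)c_1\ell_s-2c_1\lambda h\le(\nu_3-2)c_1\ell_{s+h},\\
\est{x}\le(1+\nu_4)C_3\ell_s+C_3\lambda h\le(1+\nu_4)C_3\ell_{s+h}.
\end{gather*}

A \emph{profile} is a smooth nonincreasing function $f$ on $\R$, equal to $1$
near $(-\infty,0]$ and to $0$ near $[1,\infty)$. We write $f_1\prec f_2$ if
$f_2=1$ near $\supp f_1$. To a profile we associate
\[
\theta_s^f=\prod_{i=1}^4f(y_i),\qquad\Theta_s^f=\Op(\theta_s^f).
\]
By \eqref{eq:size}, $\theta_s^f$ is bounded in $\Sigma^0$ and $\d_s\theta_s^f$
is bounded in $\Sigma^1$, uniformly in $\lambda$ and $s$.

We call an operator \emph{negligible} if its $(H^{-k},H^k)$ norm is
$O(\lambda^{-k})$ for all $k$, uniformly in the other parameters. If $b$ is
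bounded in $S^m$ and supported in $|\xi|\simeq\lambda$, then $\lambda^Kb$ is
bounded in $S^{m+K}$ for every $K$. The composition formula therefore shows
that the product of $\Op(b)$ with an operator whose symbol vanishes near
$\supp b$, and is bounded in some $S^{m'}$, is negligible.

\begin{lemma}\label{lem:garding}
If $d\ge0$ is bounded in $\Sigma^1$ and supported in $\Omega_s^1$, then
$\Re(\Op(d)u,u)\ge-C\ell_s^{-1/2}\|u\|^2$.
\end{lemma}

\begin{proof}
We have $|\d_x^\alpha\d_\xi^\gamma d|\le
C\lambda^{1-|\gamma|}\ell_s^{-\min(|\alpha|,1)}$. The operator $\Op(d)-d^w$ is
controlled by the $S^0$ seminorms of $\d_x\d_\xi d$, so it is
$O(\ell_s^{-1})$. Let $\mu=\ell_s^{1/2}/\lambda$ and
$\mathcal D=\frac14(\mu\Delta_x+\mu^{-1}\Delta_\xi)$. The operator
$(e^{\mathcal D}d)^w$ is an anti-Wick quantization of $d$, hence nonnegative.
The symbol $e^{\mathcal D}d-d=\int_0^1e^{r\mathcal D}\mathcal Dd\,dr$ is
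$O(\ell_s^{-1/2})$ in $\Cb$. We conclude by the Calder\'on--Vaillancourt
theorem.
\end{proof}

\begin{proposition}\label{prop:prop}
Let $f\prec f_*$ and $s+t\le T$. If $W=P_{h_N}\cdots P_{h_1}$ with
$\sum h_j=t$, or if $W=U(t)$, then $\Theta_s^f\,W(\id-\Theta_{s+t}^{f_*})$ is
negligible, uniformly in $s$, $t$ and the steps.
\end{proposition}

\begin{proof}
The case of $U(t)$ follows from that of products by passing to the limit. Fix
$k$, and $u$ with $\|u\|_{H^{-k}}=1$. Set
\[
u_0=(\id-\Theta_{s+t}^{f_*})u,\qquad u_j=P_{h_j}u_{j-1},\qquad
s_j=s+t-h_1-\dots-h_j .
\]
By Theorem~\ref{thm:stab}, $\|u_j\|_{H^{-k}}\le C$. For a profile $f_1$ let
$m(f_1)=\max_j\|\Theta_{s_j}^{f_1}u_j\|^2$, which is $O(\lambda^{2k})$. We
claim that, for $f_1\prec f_2\prec f_*$ and any $K$,
\begin{equation}\label{eq:iter}
m(f_1)\le C\lambda^{-1/2}m(f_2)+C\lambda^{-K}.
\end{equation}

Let $C_4\ge\sup|e_h|$ and $b_s=e^{C_4s-MG}(\theta_s^{f_1})^2$, and consider
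$\mathcal E_j=\Re(\Op(b_{s_j})u_j,u_j)$. With $h=h_j$, Theorem~\ref{thm:step}
gives
\begin{gather*}
\mathcal E_j-\mathcal E_{j-1}
=h\Re\big(\Op(-d+r_h+r_h')u_{j-1},u_{j-1}\big),\\
d=h^{-1}\big(b_{s_j+h}-(J_h+he_h)\,b_{s_j}\circ\kappa_h\big).
\end{gather*}
By \eqref{eq:G}, \eqref{eq:M} and \eqref{eq:mono}, $d\ge0$. By \eqref{eq:diff}
and the bound on $\d_sb_s$, $d$ is bounded in $\Sigma^1$. By \eqref{eq:mono}
and Theorem~\ref{thm:step}(ii), both $d$ and $r_h$ are supported in
$\Omega_{s_{j-1}}^\nu$, where $\nu=\max\supp f_1$. Near this set
$\theta_{s_{j-1}}^{f_2}=1$. In the terms containing $d$ and $r_h$ we may thus
replace $u_{j-1}$ by $\Theta_{s_{j-1}}^{f_2}u_{j-1}$, with an error
$O(h\lambda^{-K})$.

Theorem~\ref{thm:step}(iii) and \eqref{eq:size} give
$\|\Op(r_h)\|\le C/\ell_{s_{j-1}}$. Since $\lambda^Kb_s$ is bounded in $S^K$,
we can take the expansion in Theorem~\ref{thm:step} so long that
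$\lambda^Kr_h'$ is bounded in $S^{-2k}$. With Lemma~\ref{lem:garding} we
obtain
\[
\mathcal E_j-\mathcal E_{j-1}\le
Ch_j\big(\ell_{s_{j-1}}^{-1/2}m(f_2)+\lambda^{-K}\big).
\]
We have $\mathcal E_0=O(\lambda^{-K})$ and
\[
\sum_jh_j\ell_{s_{j-1}}^{-1/2}\le\int_0^T(1+\lambda s)^{-1/2}\,ds
\le C\lambda^{-1/2}.
\]
Finally, for $C$ large the symbol $\lambda(Cb_s-(\theta_s^{f_1})^2)$ is
nonnegative and bounded in $S^1$. The sharp G{\aa}rding inequality, applied to
$\Theta^{f_2}_{s_j}u_j$, yields
\[
\|\Theta_{s_j}^{f_1}u_j\|^2\le C\mathcal E_j+C\lambda^{-1}m(f_2)+C\lambda^{-K}.
\]
This proves \eqref{eq:iter}.

We can insert any number of profiles between $f_1$ and $f_*$. Iterating
\eqref{eq:iter} then shows that $m(f_1)=O(\lambda^{-\infty})$ for all
$f_1\prec f_*$. Choose $f\prec f_1\prec f_*$. As
$\Theta_s^f(\id-\Theta_s^{f_1})$ is negligible and
$\|\Theta_s^f\|_{(L^2,H^k)}\le C\lambda^k$, we get
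$\|\Theta_s^fu_N\|_{H^k}=O(\lambda^{-\infty})$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Let $g$ be nontrapping, let the rule satisfy Assumptions~\ref{ass:rule} and
\ref{ass:flat}, and let the cutoff have width at most $\delta_0$. For
$\varphi\in\Cc(\R^n)$, $k\in\N$ and $0<T_0\le T$ there is $C$ such that, for
every subdivision,
\[
\|\varphi\,(\W_{\Pf,t}-U(t))\,\varphi\|_{(H^{-k},H^k)}\le C\Delta_\Pf,
\qquad T_0\le t\le T .
\]
Hence the kernel $\K(t,x,y)$ of $U(t)$ is smooth in $(x,y)$, and for all
$\alpha$ and $\gamma$,
\[
|\d_x^\alpha\d_y^\gamma(\K_\Pf-\K)(t,x,y)|\le C\Delta_\Pf
\]
uniformly for $T_0\le t\le T$ and $(x,y)$ in a compact set.
\end{theorem}

\begin{proof}
Let $R_h=P_h-U(h)$, which is $O(h^2)$ from $H^{r+4}$ to $H^r$ for every $r$.
Take profiles $f_0\prec f_1\prec f_2\prec f_3$. We first show that
\begin{equation}\label{eq:R}
h^{-2}\,\Theta_s^{f_1}R_h(\id-\Theta_{s+h}^{f_2})\quad\text{is negligible.}
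\end{equation}
Only large $\lambda$ matters. If $h\ge\lambda^{-3}$, this follows from
Proposition~\ref{prop:prop}. If $h<\lambda^{-3}$, then $\theta_{s+h}^{f_2}=1$
near $\supp\theta_s^{f_1}$. By Proposition~\ref{prop:taylor} and Taylor's
formula for $U(h)$,
\[
R_h=\sum_{2\le l<K}h^lD_l+h^KR_h',
\]
where the $D_l$ are differential operators and $R_h'$ is uniformly bounded
from $H^{-k}$ to $H^{-k-2K}$. The $D_l$ give negligible contributions, by the
support property. The contribution of $R_h'$ to the $(H^{-k},H^k)$ norm is at
most $Ch^{K-2}\lambda^{2k+2K}\le C\lambda^{2k+6-K}$. This proves \eqref{eq:R}.

Write $\W_{\Pf,t}=P_{h_N}\cdots P_{h_1}$, $W_j=P_{h_N}\cdots P_{h_{j+1}}$ and
$s_j=h_{j+1}+\dots+h_N$. Then
\[
\Theta_0^{f_0}(\W_{\Pf,t}-U(t))\varphi
=\sum_j\Theta_0^{f_0}\,W_j\,R_{h_j}\,U(t-s_{j-1})\,\varphi .
\]
We use in turn Proposition~\ref{prop:prop}, \eqref{eq:R}, and
Proposition~\ref{prop:prop} again. Up to $h_j^2$ times a negligible operator,
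the $j$-th term equals
\[
\Theta_0^{f_0}\,W_j\,\Theta_{s_j}^{f_1}\,R_{h_j}\,\Theta_{s_{j-1}}^{f_2}\,
U(t-s_{j-1})\,\Theta_t^{f_3}\varphi .
\]
By \eqref{eq:size}, $\est{x}\ge c\lambda T_0$ on $\supp\theta_t^{f_3}$, so
$\Theta_t^{f_3}\varphi$ is negligible. Since $\sum h_j^2\le T\Delta_\Pf$, the
whole sum is $\Delta_\Pf$ times a negligible operator.

If $\zeta\in\Cc(\{1/2\le|\xi|\le2\})$, then
$\varphi\,\zeta(D/\lambda)(\id-\Theta_0^{f_0})$ is negligible. Together with
Theorem~\ref{thm:conv}, this shows that
\[
\|\varphi\,\zeta(D/\lambda)(\W_{\Pf,t}-U(t))\varphi\|_{(H^{-k},H^k)}
\le C\lambda^{-1}\Delta_\Pf .
\]
We sum over a dyadic partition of unity, and treat the low frequencies by
Theorem~\ref{thm:conv}. This gives the first estimate. The second follows by
applying it to derivatives of Dirac masses, since $\K_\Pf$ is smooth.
\end{proof}

\section{Trapped geodesics and changes of variables}\label{sec:trap}

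From now on we consider the midpoint rule. A diffeomorphism $F$ acts unitarily
on $L^2$, and it transforms $q^w$ into an operator of the same form with
metric $F^*g$. The new potential contains the correction found in \cite{GJ},
but lower-order terms will play no role.

\begin{theorem}\label{thm:iff}
Let $\nabla g$, $\nabla\beta$ and $\nabla V$ be short range. The following
are equivalent.
\begin{enumerate}
\item[(a)] The metric $g$ is nontrapping.
\item[(b)] For every diffeomorphism $F$ equal to the identity outside a
compact set, the midpoint rule of the transformed operator is convergent for
all cutoffs of sufficiently small width.
\end{enumerate}
If {\rm (a)} fails, there are such diffeomorphisms, arbitrarily close to the
identity in $\mathscr C^2$, for which the midpoint rule is divergent for every
cutoff of sufficiently small width.
\end{theorem}

We begin by computing $\kappa_h$ and $J_h$. Here $L=\frac12g_m(v,v)$ with
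$m=y+v/2$. If $z=(m,g_mv)$, then
\[
(y,L_v-L_y)=z-\tfrac12X_p(z),\qquad(y+v,L_v)=z+\tfrac12X_p(z).
\]
The denominator in \eqref{eq:J} is the Jacobian of
$(y,v)\mapsto(y,L_v-L_y)$, and the Jacobian of $(y,v)\mapsto z$ is
$\g(m)=|a(y,v,0)|^2$. Hence, for $h|\xi|$ small and
$\bar\rho=\frac12(\rho+\kappa_h(\rho))$,
\[
\kappa_h(\rho)=\rho+hX_p(\bar\rho),\qquad
J_h(\rho)=\det\big(\id-\tfrac h2X_p'(\bar\rho)\big)^{-1}.
\]
So $\kappa_h$ is the implicit midpoint scheme for the geodesic flow. Since
$\tr X_p'=0$, we have locally uniformly
\begin{equation}\label{eq:w}
J_h=1+h^2w+O(h^3),\quad
w=\tfrac18\tr\big((X_p')^2\big)
=\tfrac14\sum_{j,k}\big(p_{x_j\xi_k}p_{x_k\xi_j}-p_{x_jx_k}p_{\xi_j\xi_k}\big).
\end{equation}
By Taylor's formula the local error of the scheme is
$h^3\big(\frac1{12}X_p'X_p'X_p-\frac1{24}X_p''(X_p,X_p)\big)+O(h^4)$. As is
well known \cite[Chapter IX]{HLW}, this field is Hamiltonian:
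\begin{equation}\label{eq:kick}
\Gamma_h:=\Phi_{-h}\circ\kappa_h=\id+h^3X_{p^\sharp}+O(h^4),\qquad
p^\sharp=-\tfrac1{24}\,p''(X_p,X_p).
\end{equation}

A \emph{word} is a finite composition of maps $\kappa_h$, $h>0$, and $\Phi_t$,
$t\ge0$. Its gain at a point is the product of the values of the $J_h$ at the
points where the $\kappa_h$ are applied. As $k\to\infty$, $(\kappa_{t/k})^k$
tends to $\Phi_t$ locally uniformly, and by \eqref{eq:w} its gain tends to
$1$. Corollary~\ref{cor:gain} thus gives the following lemma.

\begin{lemma}\label{lem:word}
If the gains of words are not bounded, the midpoint rule is divergent.
\end{lemma}

Neither $w$ nor $p^\sharp$ is invariant under nonlinear changes of variables.
We denote with a tilde the objects attached to $F^*g$.

\begin{lemma}\label{lem:jet}
Let $n\ge2$, let $\rho=(x_0,\xi_0)$ satisfy $2p(\rho)=1$, and let
$Z\in\R^{2n}$. There is a polynomial map $R$, with terms of degrees $3$ and
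$4$ only, such that if $F(x)=x+R(x-x_0)$ near $x_0$, then
$X_{\tilde p^\sharp}(\rho)=Z$ and $\tilde w(\rho)>0$.
\end{lemma}

\begin{proof}
Both $w$ and $p^\sharp$ are invariant under affine changes of variables. We
may thus assume that $x_0=0$, $g(0)=\id$ and $\xi_0=e_1$. We have
\[
\tilde p(x,\xi)=p\big(F(x),{}^tF'(x)^{-1}\xi\big)
=p(x,\xi)-\xi\cdot R'(x)\xi+O(|x|^3),
\]
and the cubic part of the remainder does not involve the quartic part of $R$.
Hence
$\tilde p^\sharp(0,\xi)=p^\sharp(0,\xi)+\frac1{24}\,\xi\cdot R'''(0)(\xi,\xi,\xi)$,
and at $\rho$,
\begin{gather*}
\d_{\xi_k}(\tilde p^\sharp-p^\sharp)
=\tfrac1{24}\big(\d_1^3R^k+3\,\d_1^2\d_kR^1\big)(0),\qquad
\tilde w-w=\tfrac14\Delta\d_1R^1(0),\\
\d_{x_k}\tilde p^\sharp=\tfrac1{24}\,\d_1^3\d_kR^1(0)
+\text{terms independent of the quartic part of }R.
\end{gather*}
Take
\[
R(x)=\sum_{k=1}^n\alpha_kx_1^3\,e_k
+\Big(\alpha_0x_1x_2^2+\sum_{k=1}^n\gamma_kx_1^3x_k\Big)e_1 .
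\]
We choose $\alpha_1,\dots,\alpha_n$ to prescribe $\d_\xi\tilde p^\sharp(\rho)$,
which does not depend on the other coefficients. We then take $\alpha_0$ so
large that $\tilde w(\rho)>0$. Finally we choose the $\gamma_k$ to prescribe
$\d_x\tilde p^\sharp(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Theorem~\ref{thm:conv} shows that (a) implies (b). Suppose that a geodesic is
trapped. Then $n\ge2$. The $\omega$-limit set of the geodesic in $\{2p=1\}$ is
compact and invariant, so it contains a positively recurrent point $\rho_*$.

Choose $0<s_1<\dots<s_{2n+1}<s_*$ so small that $\rho_*$ and the points
$\rho_i=\Phi_{s_i}(\rho_*)$ have distinct base points $x_*$ and $x_i$. Let
$Z_1,\dots,Z_{2n}$ be the standard basis of $\R^{2n}$ and let
$Z_{2n+1}=-(Z_1+\dots+Z_{2n})$. Lemma~\ref{lem:jet}, applied at $\rho_i$ with
$Z=\Phi_{s_i}'(\rho_*)Z_i$, gives polynomials $R_i$. With $\zeta\in\Cc$ equal
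to $1$ near $0$, set
\[
F(x)=x+\sum_i\zeta\big((x-x_i)/r\big)\,R_i(x-x_i).
\]
Then $F-\id=O(r)$ in $\mathscr C^2$, and we fix $r$ small. The cotangent lift
of $F$ conjugates $\tilde\Phi_t$ to $\Phi_t$. It is the identity near
$\rho_*$, and it fixes each $\rho_i$ with differential $\id$. We now work with
the metric $F^*g$ and drop the tildes. The point $\rho_*$ is still recurrent,
and
\[
\Phi_{s_i}'(\rho_*)^{-1}X_{p^\sharp}(\rho_i)=Z_i,\qquad w(\rho_i)>0 .
\]

Fix any cutoff of width at most $\delta_1$. For $\mu\in[\frac12,\frac32]^{2n}$
let $h_i=\eps\mu_i^{1/3}$ if $i\le2n$, and let $h_{2n+1}=\eps$. Consider
\[
\Lambda_\mu=\big(\Phi_{-s_{2n+1}}\Gamma_{h_{2n+1}}\Phi_{s_{2n+1}}\big)
\circ\dots\circ\big(\Phi_{-s_1}\Gamma_{h_1}\Phi_{s_1}\big).
\]
By \eqref{eq:kick}, uniformly in $\mu$,
\[
\eps^{-3}\big(\Lambda_\mu(\rho)-\rho\big)
=\mu-(1,\dots,1)+O(\eps+|\rho-\rho_*|).
\]
Fix $\eps$ small, and a small neighborhood $O$ of $\rho_*$. For $\rho\in O$,
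the continuous map $\mu\mapsto\mu-\eps^{-3}(\Lambda_\mu(\rho)-\rho)$ sends the
cube into itself. By Brouwer's theorem there is $\mu$ such that
$\Lambda_\mu(\rho)=\rho$.

For $\eps$ small, all the flow times that remain in
$\Phi_{s_*}\circ\Lambda_\mu$ after simplification are positive, so this map is
a word. It sends $\rho$ exactly to $\Phi_{s_*}(\rho)$. By \eqref{eq:w} its
gain at $\rho$ is at least $1+c\eps^2$, with $c>0$ independent of $\rho\in O$.

The orbit of $\rho_*$ enters $O$ at infinitely many times separated by more
than $s_*$. At each of the first $k$ of these times, replace the next stretch
$\Phi_{s_*}$ of the flow by the word just constructed. We obtain a word with
gain at least $(1+c\eps^2)^k$. Lemma~\ref{lem:word} concludes the proof.
\end{proof}

\section{Multi-products on compact manifolds}\label{sec:compact}

On a compact manifold every geodesic is trapped. We show that a partition of
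unity can compensate for the gain, and that without it the midpoint rule may
fail even for smooth data.

\subsection{Convergence with a fine partition of unity}

Let $(\M,g)$ be a compact Riemannian manifold without boundary, and let
$A=-\frac12\Delta_g+V$ with $V$ smooth and real. Let $(\theta_i,\psi_i)$ be a
finite atlas, and let $\varphi_i\in\Cc(\theta_i)$ be real with
$\sum\varphi_i^2=1$. We refine this partition. Let $f(x)=\exp(-1/(4-x^2))$ for
$|x|<2$ and $f(x)=0$ otherwise, and put
\[
\omega_1=f\Big/\Big(\sum_{k\in\Z}f(\cdot-k)^2\Big)^{1/2},\quad
\omega(x)=\prod_{j=1}^n\omega_1(x_j),\quad
\phi_{ik}=\varphi_i\,\omega(\psi_i/\delta-k),\quad k\in\Z^n .
\]
Then $\sum\phi_{ik}^2=1$, and $Q=A-\frac12\sum|\nabla\phi_{ik}|_g^2$ satisfies
$\sum\phi_{ik}Q\phi_{ik}=A$. Let $q_i$ be the Weyl symbol of $Q$ in the $i$-th
chart. The Ansatz of \cite[Section 4]{ILR}, taken in real time, is
\[
P_h=\sum_{i,k}\phi_{ik}\,(e^{-ihq_i})^w\,\phi_{ik}.
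\]
Each term is computed in its chart by means of the kernel \eqref{eq:kernel},
with no further cutoff. Here $\beta$ is imaginary, because $Q$ acts on
functions and not on half-densities.

\begin{theorem}\label{thm:manifold}
If $\delta$ is sufficiently small, then
$\|P_h\|_{(L^2(\M),L^2(\M))}\le1+Ch$. The multi-products converge strongly to
$e^{-itA}$ in $L^2(\M)$, uniformly in $t\le T$, and
$\|\W_{\Pf,t}-e^{-itA}\|_{(H^4,L^2)}\le C\Delta_\Pf$.
\end{theorem}

\begin{proof}
The map $\Omega(x)=(\omega_1(x-k))_{k\in\Z}$ takes its values in the unit
sphere of $\ell^2$. As $(\log f)''<0$, the ratio of two consecutive nonzero
components has a nonvanishing derivative. So $\Omega$ is an injective
immersion. It intertwines integer translations with shifts, whence
$|\Omega(x)-\Omega(y)|\ge c|x-y|$ for $|x-y|\le4$. Since
$\Omega(x)\cdot\Omega(y)=1-\frac12|\Omega(x)-\Omega(y)|^2$, the function
\[
\chi(y,v)=\sum_k\omega\big((y+v)/\delta-k\big)\,\omega(y/\delta-k)
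\]
satisfies $\chi(y,0)=1$ and $0\le\chi\le e^{-c|v|^2/\delta^2}$. It vanishes
for $|v|\ge C\delta$.

Summing over $k$ we find $P_h=\sum_i\varphi_iP_{i,h}\varphi_i$, where
$P_{i,h}$ is the midpoint operator of $q_i$ with the factor $\chi(y,v)$. We
extend the metric and the potential from a neighborhood of $\supp\varphi_i$ to
$\R^n$, the metric independently of $\delta$.

The first-order part of $q_i$ is given by
$\beta=-\frac i4g^{-1}\nabla\log\g$. At $h=0$ it contributes to the amplitude
the factor $\exp(-\frac14v\cdot\nabla\log\g(m))$. This cancels
$\g(y+v)^{1/4}\g(y)^{-1/4}$ up to $1+O(|v|^2)$. By \eqref{eq:w}, the weight of
$\g^{1/4}P_{i,h}\g^{-1/4}$ is therefore
\[
J=\chi^2\big(1+O(|v|^2)\big),
\]
with a constant independent of $\delta$, since $J$ does not depend on the
potential. If $\delta$ is small, then $J\le1$. By Corollary~\ref{cor:lyap},
$P_{i,h}$ has norm at most $1+Ch$ on $L^2(\g^{1/2}dx)$. As in \cite{ILR}, the
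Cauchy--Schwarz inequality gives
\[
|(P_hu,u')|\le(1+Ch)\sum_i\|\varphi_iu\|\,\|\varphi_iu'\|
\le(1+Ch)\|u\|\,\|u'\| .
\]

By Proposition~\ref{prop:taylor} and the computation at the end of
Appendix~\ref{app},
\[
P_h=\id-ih\sum\phi_{ik}Q\phi_{ik}+O(h^2)=e^{-ihA}+O(h^2)
\]
from $H^4$ to $L^2$. Since $e^{-itA}$ is bounded on $H^4$, a telescoping sum
gives the rate. Strong convergence follows by density.
\end{proof}

\subsection{Divergence on tori}

Let $g$, $\beta$ and $V$ be real and periodic, and consider the midpoint rule
with a cutoff of width at most $\delta_1$. The operators of
Section~\ref{sec:step} act on functions on $\T^n=(\R/2\pi\Z)^n$, and so does
the calculus of periodic symbols. The results of that section and
Lemma~\ref{lem:word} therefore hold on $\T^n$. We set
\[
\mathcal I(g)=\int_{\T^n\times\R^n}w\,e^{-p}\,dx\,d\xi .
\]

\begin{theorem}\label{thm:torus}
{\rm (i)} Suppose that $n\le2$, or that $g$ is a scalar function times the
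Euclidean metric. The midpoint rule on $\T^n$ is convergent if $g$ is
constant, and divergent otherwise.

{\rm (ii)} If $\mathcal I(g)>0$, then for all $T,s,M>0$,
\[
N^{-M}\max_{j\le N}\big\|(P_{T/N})^j\big\|_{(H^s,H^{-s})}
\longrightarrow\infty\qquad(N\to\infty).
\]
For each $T$, and for $u$ in a dense $G_\delta$ subset of
$\mathscr C^\infty(\T^n)$, the family $(P_{T/N})^ju$, $j\le N$, $N\ge T$, is
unbounded in every Sobolev space.

{\rm (iii)} If $n=1$, then $\mathcal I(g)>0$ unless $g$ is constant. For any
$n$ and any $g$, there are diffeomorphisms $F$ arbitrarily close to the
identity in $\mathscr C^1$ with $\mathcal I(F^*g)>0$.
\end{theorem}

\begin{proof}[Proof of {\rm (i)}]
If $g$ is constant, then $J\le1$ and we conclude as in
Theorem~\ref{thm:manifold}.

Suppose next that $w\le0$ everywhere. Fix $\xi\ne0$ and let
$B=(p_{\xi_jx_k})$. By \eqref{eq:w}, $g^{jk}\d_{x_j}\d_{x_k}p\ge\tr(B^2)$. If
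$n=1$ or $g$ is scalar, $B$ has rank at most one and $\tr(B^2)\ge0$. If $n=2$,
Euler's identity ${}^tB\xi=2\nabla_xp$ gives
\[
\tr(B^2)=(\tr B)^2-2\det B\ge-C|\nabla_xp| .
\]
In all cases the strong maximum principle shows that $p(\cdot,\xi)$ is
constant.

So if $g$ is not constant, $w\ge c>0$ on some ball $O$ of the phase space. Let
$O_0$ be the concentric open ball of half the radius. By \eqref{eq:kick},
$\Gamma_\eps^j(O_0)\subset O$ for $j\le\eps^{-5/2}$ if $\eps$ is small. By
Poincar\'e's recurrence theorem we can choose inductively $t_j\ge\eps$ such
that the open set
\[
O_{j+1}=\Phi_{t_j}\Gamma_\eps(O_j)\cap\Gamma_\eps(O_j)
\]
is not empty. Then $O_j\subset\Gamma_\eps^j(O_0)$, and each point of $O_{j+1}$
is the image of a point of $O_j$ by the word $\Phi_{t_j-\eps}\kappa_\eps$.
Composing these words, we get a gain of at least $\exp(c'\eps^{-1/2})$. Apply
Lemma~\ref{lem:word}.
\end{proof}

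\begin{proof}[Proof of {\rm (ii)}]
The second assertion follows from the first by the Banach--Steinhaus theorem.
Proposition~\ref{prop:taylor} gives
$\|P_h^{j+2}\|\le Ch^{-2s}\|P_h^j\|_{(H^s,H^{-s})}$. It therefore suffices to
derive a contradiction from the assumption that, along a sequence $h\to0$,
\begin{equation}\label{eq:poly}
\|P_h^j\|\le h^{-M}\qquad\text{for }jh\le T .
\end{equation}
We shall follow the volume of a large subspace.

Put $P=P_h$, $\eps=h^{1/7}$, $\hbar=h/\eps=\eps^6$ and $\Hc=\hbar^2p^w$. Let
$\Pi_r$ be the spectral projection of $\Hc$ on $(-\infty,r]$, and let $n_r$ be
its rank. We use two standard facts; see \cite[Chapters 8 and 9]{DS} and
\cite[Chapters 14 and 15]{Zw}. First, let $f$ be smooth and constant near
$\pm\infty$. Up to $O(\hbar^\infty)$, the operator $f(\Hc)$ is of the form
$\Op(b(x,\hbar\xi))$, where $b=f(p)+O(\hbar)$ in $\Cb$ and
$\supp b\subset p^{-1}(\supp f)$. Second, for $b\in\Cc$ and $r>0$,
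\begin{equation}\label{eq:weyl}
(2\pi\hbar)^n\tr\big(\Pi_r\,b^w(x,\hbar D)\big)\to\int_{p\le r}b,\qquad
(2\pi\hbar)^nn_r\to\int_{p\le r}1 .
\end{equation}

Let $B=b^w(x,\hbar D)$, where $b\in\Cc$ is real and equal to $w$ on
$\{p\le3\}$. By homogeneity $\int_{p\le r}w$ has the sign of $\mathcal I(g)$.
By \eqref{eq:weyl} there are $c>0$ and $0<\gamma<1$ such that, with
$\Pi=\Pi_{1+\gamma}$ and $h$ small,
\begin{equation}\label{eq:trace}
\tr(\Pi B)-\|B\|\,(n_{1+\gamma}-n_1)\ge2c\,n_1 .
\end{equation}

In the variables $(x,\hbar\xi)$, the map $\kappa_h$ and the weight $J_h$
become $\kappa_\eps$ and $J_\eps$. By \eqref{eq:kick},
$p\circ\kappa_\eps=p+O(\eps^3)$ on compact sets, with all derivatives.
Theorem~\ref{thm:step} now gives three estimates, for real $f,f_*$ as above:
\begin{gather}
\Pi P^*P\Pi=\Pi(\id+\eps^2B)\Pi+O(\eps^3),\label{eq:a}\\
[f(\Hc),P]=O(\eps^3),\label{eq:b}\\
f(\Hc)P(\id-f_*(\Hc))=O(h^\infty)
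\quad\text{if $f=0$ near $0$ and $f_*=1$ near $\supp f$.}\label{eq:c}
\end{gather}
Indeed, \eqref{eq:a} follows from \eqref{eq:w}. For \eqref{eq:b}, expand
$[f(\Hc),P]^*[f(\Hc),P]$ into four terms. Up to $O(\hbar)$ their sum has
semiclassical symbol
$J_\eps\,(f(p\circ\kappa_\eps)-f(p))^2=O(\eps^6)$. For \eqref{eq:c}, apply
Theorem~\ref{thm:step} to $P^*f(\Hc)^2P$. The main terms are supported where
$f_*(p)=1$. The term $r_h'$ is $O(\hbar^K)$ for any prescribed $K$, since
$\hbar^{-K}$ times the symbol of $f(\Hc)^2$ is bounded in $S^K$.

Fix $K$ and let $j_*=\lceil K\eps^{-2}\log(1/h)\rceil$. Then $j_*h\le T$ and
$j_*\eps^3\le\eps^{1/2}$ for small $h$. Let $u$ be a unit vector in the range
$E_0$ of $\Pi_1$, and let $u_j=(\Pi P)^ju$ for $j\le j_*$. By \eqref{eq:a},
$\|\Pi P\Pi\|\le1+C\eps^2$, and $(1+C\eps^2)^{j_*}$ is bounded by a power of
$1/h$.

Choose functions $0\le f_l\le1$, $l\ge0$, equal to $0$ near $(-\infty,1]$ and
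to $1$ on $[1+\gamma,\infty)$, with $f_{l+1}=1$ near $\supp f_l$. Let
$Z_l=f_l(\Hc)$. Then $Z_lu_0=0$, and \eqref{eq:b} and \eqref{eq:c} give
\[
\|Z_lu_{j+1}\|\le(1+C\eps^2)\|Z_lu_j\|+C_l\eps^3\|Z_{l+1}u_j\|+O(h^\infty).
\]
The numbers $m_l=\max_j(1+C\eps^2)^{-j}\|Z_lu_j\|$ thus satisfy $m_l\le1$ and
$m_l\le C_l\eps^{1/2}m_{l+1}+O(h^\infty)$. Hence $Z_1u_j=O(h^\infty)$. As
$\id-\Pi=(\id-\Pi)Z_0$, we deduce from \eqref{eq:c} that
\begin{equation}\label{eq:noleak}
u_{j+1}=Pu_j+O(h^\infty),\qquad j<j_*,
\end{equation}
uniformly in $u$. With \eqref{eq:poly} this gives $\|u_{j_*}\|\le2h^{-M}$.

On the other hand, \eqref{eq:a} and \eqref{eq:noleak} show that $\|u_j\|$ is
bounded below by a power of $h$. So $E_j=(\Pi P)^jE_0$ has dimension $n_1$,
and for $v\in E_j$,
\[
\|\Pi Pv\|^2=\|v\|^2+\eps^2(Bv,v)+O(\eps^3)\|v\|^2 .
\]
The space $E_j$ has codimension $n_{1+\gamma}-n_1$ in the range of $\Pi$. By
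\eqref{eq:trace}, the trace of the form $(Bv,v)$ on $E_j$ is at least $2cn_1$.
The product of the squared singular values of $\Pi P:E_j\to E_{j+1}$ is
therefore at least $\exp(c\eps^2n_1)$. Multiplying over $j<j_*$, we find a
unit vector $u\in E_0$ with
\[
\|u_{j_*}\|^2\ge e^{c\eps^2j_*}\ge h^{-cK}.
\]
Since $c$ does not depend on $K$, this is a contradiction when $cK>2M$.
\end{proof}

\begin{proof}[Proof of {\rm (iii)}]
We integrate in $\xi$, and then by parts in $x$. With the summation
convention,
\[
8(2\pi)^{-n/2}\,\mathcal I(g)=\int_{\T^n}\Big(
2\g^{1/2}g_{lm}\,\d_jg^{kl}\,\d_kg^{jm}
+\d_j(\g^{1/2}g^{jk}g_{lm})\,\d_kg^{lm}\Big)dx .
\]
The integrand is a quadratic form in the first derivatives of $g$. At a point
where $\d_jg^{kl}=r\,\delta_{j1}g^{1k}g^{1l}$ for some number $r$, its two
terms are $2$ and $-\frac12$ times $r^2(g^{11})^3\g^{1/2}$. When $n=1$ every
point is of this type, which proves the first assertion.

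For general $n$, let $Y=(g^{1k})_k$ and
$F(x)=x+\nu^{-3/2}\sin(\nu x_1)Y(x)$, with $\nu$ a large integer. Then
$F-\id=O(\nu^{-1/2})$ in $\mathscr C^1$, and $\tilde g=F^*g$ satisfies
\[
\tilde g=g+O(\nu^{-1/2}),\qquad
\d_j\tilde g^{kl}=2\nu^{1/2}\sin(\nu x_1)\,\delta_{j1}g^{1k}g^{1l}+O(1).
\]
Hence $\mathcal I(\tilde g)\ge c\nu-C\nu^{1/2}$, which is positive for large
$\nu$.
\end{proof}

We do not know whether (i) holds for every metric when $n\ge3$.

\appendix

\section{Proofs of the one-step formulae}\label{app}

We use the classical composition formulae for Fourier integral operators
\cite[Chapter 10]{Kum81}. The point is to keep one factor $h$ in every
remainder.

\subsection{A normal form}

For $b\in S^m$ let
\[
I_h(b)u(y)=(2\pi)^{-n}\int e^{iy\cdot\xi+i\psi(y,h\xi)/h}\,
b(y,\xi)\,\hat u(\xi)\,d\xi .
\]
Applying $P_h^*$ to plane waves, we find $P_h^*=I_h(c_h)$, where
$c_h(y,\xi)=c(y,h\xi,h)$ and
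\[
c(y,\eta,h)=(-2\pi ih)^{-n/2}\int
e^{i(\eta\cdot v-L(y,v)-\psi(y,\eta))/h}\;\overline{\chi a}\;dv .
\]
Choose $C$ with $|L_v|\le C|v|/2$, and take $\delta_1<\rho_0/C$. For
$|\eta|\ge C\delta$ the gradient of the phase is at least $|\eta|/2$.
Integration by parts gives
\begin{equation}\label{eq:tail}
c=O(h^\infty\est{\eta}^{-\infty})\quad\text{with all derivatives, for }
|\eta|\ge C\delta .
\end{equation}

For $|\eta|\le\rho_0$, the phase has a nondegenerate maximum in $v$, with
value $0$. If $\rho_0$ is small, the Morse lemma reduces it to $-|z|^2/2$,
uniformly in $(y,\eta)$. Then $c=(e^{-ih\Delta_z/2}f)|_{z=0}$, where
$f(z,y,\eta,h)\in\Cb$ has bounded support in $z$.

It follows that $c$ is in $\Cb$ up to $h=0$, and rapidly decreasing in $\eta$
with all its derivatives. Moreover
\begin{equation}\label{eq:c0}
|c(y,L_v,0)|^2=\frac{|\chi\,a(y,v,0)|^2}{\det L_{vv}},\qquad c(y,0,0)=1 .
\end{equation}
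By \eqref{eq:scale}, $c_h\in S^0$ and $\nabla_yc_h\in hS^1$. Also
$h^kc_h\in S^{-k}$. In this construction $y$ is only a parameter. Under
Assumption~\ref{ass:flat}, $\nabla_yL$ and $\nabla_ya$ are short range, so the
bounds for $\nabla_y\psi$ and $\nabla_yc$ gain a factor $\est{y}^{-1-\sigma}$.

\subsection{Two compositions}

Let $b\in S^m$. Then $I_h(c_h)\Op(b)=I_h(b_1)$, where
\begin{gather*}
b_1(y,\xi)=(2\pi)^{-n}\iint e^{-iz\cdot\theta}f(z,h\theta)\,dz\,d\theta,\\
f(z,\vartheta)=c(y,h\xi+\vartheta,h)\;
b\Big(y+z+\int_0^1\psi_\eta(y,h\xi+r\vartheta)\,dr,\ \xi\Big).
\end{gather*}
Consider any derivative of $f$ in $(y,\xi,z,\vartheta)$ which is of order $l$
in $\xi$. By Peetre's inequality and the decay of $c$, it is bounded by
$C_K\est{\xi}^{m-l}\est{h\xi}^{-K}\est{\vartheta}^{K+l}$ for every $K$. We
apply Taylor's formula in $\vartheta$, and integrate by parts in $z$ and
$\theta$ in the remainder. Since $h^{k}\est{h\xi}^{-k}\le\est{\xi}^{-k}$, we
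obtain
\begin{equation}\label{eq:b1}
b_1-\sum_{|\alpha|\le k}\frac{h^{|\alpha|}}{\alpha!}\,
\d_\vartheta^\alpha D_z^\alpha f(0,0)\in hS^{m-k}.
\end{equation}
The term $\alpha=0$ is $c_h(y,\xi)\,b(y+\psi_\eta(y,h\xi),\xi)$. The other
terms are in $hS^m$. They are linear in derivatives of $\nabla_xb$, evaluated
at the same point.

Next let $b_1\in S^m$ and $b_2\in S^{m'}$ be arbitrary. The phase in the
kernel of $I_h(b_1)I_h(b_2)^*$ is $(y-y')\cdot\Xi(y,y',h\xi)/h$, with
\[
\Xi(y,y',\eta)=\eta+\int_0^1\psi_y\big(y'+r(y-y'),\eta\big)\,dr .
\]
As $\|\psi_{y\eta}\|\le1/2$, the map $\eta\mapsto\Xi$ has a global inverse
$E(y,y',\cdot)$. The function $E-\eta$ is in $\Cb$. It vanishes for large
$\eta$, and to second order at $\eta=0$. So $E_h=h^{-1}E(y,y',h\xi)$ satisfies
$|E_h|\simeq|\xi|$ and $E_h-\xi\in S^1\cap hS^2$. After a change of variables,
$I_h(b_1)I_h(b_2)^*$ becomes the pseudodifferential operator with amplitude
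\begin{equation}\label{eq:amp}
\mathsf A(y,y',\xi)=b_1(y,E_h)\,\overline{b_2(y',E_h)}\,
\det E_\eta(y,y',h\xi),
\end{equation}
which is bounded in the class of order $m+m'$. Taking
$b_1=b_2=b\est{\xi}^{-s-m}$ and using the $TT^*$ argument, we get
\begin{equation}\label{eq:bounded}
\|I_h(b)\|_{(H^{s+m},H^s)}\le C,\qquad b\in S^m,\ s\in\R .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:step}}

We use \eqref{eq:amp} with $b_1$ as in \eqref{eq:b1} and $b_2=c_h$. We have
$\nabla_{y'}E_h\in hS^2$, $\nabla_yc_h\in hS^1$ and
$\nabla_{y'}\det E_\eta\in hS^1$. Hence $\nabla_{y'}\mathsf A\in hS^{m+1}$.
The symbol of $P_h^*\Op(b)P_h$ is
\[
\sum_{|\alpha|\le k}\frac1{\alpha!}\,
\d_\xi^\alpha D_{y'}^\alpha\mathsf A\big|_{y'=y},
\]
plus a remainder that depends continuously on the derivatives
$\d_\xi^\alpha D_{y'}^\alpha\mathsf A$ with $|\alpha|=k+1$. This remainder is
in $hS^{m-k}$, and the terms with $\alpha\ne0$ are in $hS^m$.

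We now insert \eqref{eq:b1}. For $y'=y$ we have
$(y+\psi_\eta(y,hE_h),E_h)=\kappa_h(y,\xi)$. The term of order zero in both
expansions is thus
\[
|c(y,hE_h,h)|^2\,\det(\id+\psi_{y\eta})^{-1}\;b\circ\kappa_h .
\]
From $\eta+\psi_y=L_v-L_y$ we get
$\det(\id+\psi_{y\eta})=\det(L_{vv}-L_{yv})/\det L_{vv}$. By \eqref{eq:c0},
the coefficient of $b\circ\kappa_h$ is $J_h+he_h$, with $e_h\in S^0$ real.

Let $hr_h$ be the sum of the other explicit terms, and let $hr_h'$ collect the
remainders. The symbol $r_h$ is linear in derivatives of $b$ at
$\kappa_h(y,\xi)$, so it is supported in $\kappa_h^{-1}(\supp b)$. By
\eqref{eq:tail}, for a suitable $C_0$ the parts of $e_h\,b\circ\kappa_h$ and
$r_h$ in $\{h|\xi|\ge C_0\delta/2\}$ are bounded in $S^{-\infty}$. We cut them
off and move them into $r_h'$. This proves (i) and (ii).

Each term of $r_h$ contains a derivative of $\nabla_xb$, of $\nabla_yc$, or of
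$\nabla_{y'}E$ at $y'=y$. Under Assumption~\ref{ass:flat}, and for
$b\in\Sigma^m$, the bounds for each of these gain a factor $\est{y}^{-1}$. The
same is true for $\nabla_ye_h$. This proves (iii). \qed

\subsection{Proof of Proposition~\ref{prop:taylor}}

The first estimate follows by duality from \eqref{eq:bounded} and
$h^kc_h\in S^{-k}$. Since $\psi(y,h\xi)/h=\xi\cdot\int_0^1\psi_\eta(y,rh\xi)\,dr$,
we have
\[
\d_h^l\big(e^{i\psi(y,h\xi)/h}c_h\big)
=e^{i\psi(y,h\xi)/h}\sum_{|\gamma|\le2l}\xi^\gamma c_{l\gamma}(y,h\xi,h),
\]
where the $c_{l\gamma}$ are in $\Cb$ and rapidly decreasing in $\eta$ with all
their derivatives. By \eqref{eq:bounded}, $\d_h^lP_h^*$ is uniformly bounded
from $H^{s+2l}$ to $H^s$. At $h=0$ it is a differential operator. It equals
$\id$ for $l=0$, and it has principal symbol $ip$ for $l=1$. Taylor's formula
and duality give the expansion.

For the $\tau$-rule, let $k_h(m,v)$ be the expression \eqref{eq:kernel}. For
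$u,u'\in\Cc$,
\[
(P_hu,u')=\iint k_h(m,v)\,\chi(v)\,u(m-\tau v)\,
\overline{u'(m+(1-\tau)v)}\,dv\,dm .
\]
For fixed $m$, the distribution $k_h(m,\cdot)$ solves
$i\d_hk_h=q(m,D_v)k_h$, with the Dirac mass as initial value. Since $\chi=1$
near $0$, the derivative of the right-hand side at $h=0$ is
$-i(\Op_\tau(q)u,u')$. The same computation applies without the factor $\chi$,
as needed in the proof of Theorem~\ref{thm:manifold}. \qed

\begin{thebibliography}{Kum95}

\bibitem[Ber]{Ber} F.~A. Berezin, \emph{Feynman path integrals in a phase
space}, Soviet Phys. Uspekhi \textbf{23} (1980), 763--788.

\bibitem[BGS]{BGS} Ya.~A. Butko, M.~Grothaus and O.~G. Smolyanov,
\emph{Feynman formulae and phase space Feynman path integrals for
tau-quantization of some L\'evy--Khintchine type Hamilton functions},
arXiv:1311.2883.

\bibitem[CKS]{CKS} W.~Craig, T.~Kappeler and W.~Strauss, \emph{Microlocal
dispersive smoothing for the Schr\"odinger equation}, Comm. Pure Appl. Math.
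\textbf{48} (1995), 769--860.

\bibitem[DeW]{DeW} B.~S. DeWitt, \emph{Dynamical theory in curved spaces. I},
Rev. Modern Phys. \textbf{29} (1957), 377--397.

\bibitem[DS]{DS} M.~Dimassi and J.~Sj\"ostrand, \emph{Spectral asymptotics in
the semi-classical limit}, Cambridge University Press, 1999.

\bibitem[Doi]{Doi} S.~Doi, \emph{Remarks on the Cauchy problem for
Schr\"odinger-type equations}, Comm. Partial Differential Equations
\textbf{21} (1996), 163--178.

\bibitem[Fey]{Fey} R.~P. Feynman, \emph{Space-time approach to
non-relativistic quantum mechanics}, Rev. Modern Phys. \textbf{20} (1948),
367--387.

\bibitem[Fuj]{Fuj} D.~Fujiwara, \emph{Remarks on convergence of the Feynman
path integrals}, Duke Math. J. \textbf{47} (1980), 559--600.

\bibitem[Fuk]{Fuk} S.~Fukushima, \emph{Time-slicing approximation of Feynman
path integrals on compact manifolds}, arXiv:2009.13281.

\bibitem[GJ]{GJ} J.-L. Gervais and A.~Jevicki, \emph{Point canonical
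transformations in the path integral}, Nuclear Phys. B \textbf{110} (1976),
93--112.

\bibitem[HLW]{HLW} E.~Hairer, C.~Lubich and G.~Wanner, \emph{Geometric
numerical integration}, 2nd ed., Springer, 2006.

\bibitem[H\"or]{Hor} L.~H\"ormander, \emph{The analysis of linear partial
differential operators III}, Springer, 1985.

\bibitem[Ich]{Ich} W.~Ichinose, \emph{On the formulation of the Feynman path
integral through broken line paths}, Comm. Math. Phys. \textbf{189} (1997),
17--33.

\bibitem[ILR]{ILR} H.~Isozaki and J.~Le Rousseau, \emph{Pseudodifferential
multi-product representation of the solution operator of a parabolic
equation}, Comm. Partial Differential Equations \textbf{34} (2009), 625--655.

\bibitem[KK]{KK} H.~Kitada and H.~Kumano-go, \emph{A family of Fourier
integral operators and the fundamental solution for a Schr\"odinger equation},
Osaka J. Math. \textbf{18} (1981), 291--360.

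\bibitem[Kum81]{Kum81} H.~Kumano-go, \emph{Pseudo-differential operators},
MIT Press, 1981.

\bibitem[Kum95]{Kum95} N.~Kumano-go, \emph{A construction of the fundamental
solution for Schr\"odinger equations}, J. Math. Sci. Univ. Tokyo \textbf{2}
(1995), 441--498.

\bibitem[LR]{LR} J.~Le Rousseau, \emph{Fourier-integral-operator approximation
of solutions to first-order hyperbolic pseudodifferential equations I:
convergence in Sobolev spaces}, Comm. Partial Differential Equations
\textbf{31} (2006), 867--906.

\bibitem[Miy]{Miy} Y.~Miyanishi, \emph{Notes on Feynman path integral-like
methods of quantization on Riemannian manifolds}, arXiv:1512.06407.

\bibitem[Miz]{Miz} M.~M. Mizrahi, \emph{The Weyl correspondence and path
integrals}, J. Math. Phys. \textbf{16} (1975), 2201--2206.

\bibitem[Mor]{Mor} C.~Morette, \emph{On the definition and approximation of
Feynman's path integrals}, Phys. Rev. \textbf{81} (1951), 848--852.

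\bibitem[Nak]{Nak} S.~Nakamura, \emph{Propagation of the homogeneous wave
front set for Schr\"odinger equations}, Duke Math. J. \textbf{126} (2005),
349--367.

\bibitem[NT]{NT} F.~Nicola and S.~I. Trapasso, \emph{On the pointwise
convergence of the integral kernels in the Feynman--Trotter formula}, Comm.
Math. Phys. \textbf{376} (2020), 2277--2299.

\bibitem[STT]{STT} O.~G. Smolyanov, A.~G. Tokarev and A.~Truman,
\emph{Hamiltonian Feynman path integrals via the Chernoff formula}, J. Math.
Phys. \textbf{43} (2002), 5161--5171.

\bibitem[Zw]{Zw} M.~Zworski, \emph{Semiclassical analysis}, American
Mathematical Society, 2012.

\end{thebibliography}

\end{document}
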